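\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\var}{var}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\ch{\textsf{\textup{CH}}}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\cat{{}^\smallfrown}
\renewcommand\restriction{\mathbin\upharpoonright}

\title[The injective dimension of $c_0$]{Weak diamond on ladders and the injective dimension of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The injective dimension of a Banach space counts how many times one must embed it into some $\ell_\infty(\Gamma)$ and pass to the quotient before an injective space appears. By classical theorems of Phillips and Amir, the injective dimension of $c_0$ is at least two. Lambie-Hanson and Schrittesser recently asked for its value, and whether ZFC proves that it is infinite. We show that it does. In fact, there is a Banach space $Y$ of density continuum with $\Ext^n(Y,c_0)\neq0$ for every positive integer $n$. With $C[0,1]$ in place of $c_0$, the space $Y$ can be taken to be separable.
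\end{abstract}

\maketitle

\section{Introduction}

Throughout, Banach spaces are real and operators are bounded and linear. A Banach space $I$ is \emph{injective} iff every operator into $I$ extends to every superspace of its domain. The basic examples are the spaces $\ell_\infty(\Gamma)$.

Given a Banach space $X$, let $X_0:=X$. Having defined $X_j$, embed it isometrically into a space $I^j$ of the form $\ell_\infty(\Gamma)$, and let $X_{j+1}:=I^j/X_j$. The \emph{injective dimension} $\id(X)$ is the least $n$ for which $X_n$ is injective, or $\infty$ if there is none. For $n\ge1$, $\Ext^n(Y,X)$ is the space of operators $Y\to X_n$, modulo those that lift to $I^{n-1}$. Neither notion depends on the embeddings, and $\id(X)\le n$ iff $\Ext^{n+1}(Y,X)=0$ for every $Y$. See \cite{Wod,CCG} for this theory.

Phillips \cite{Phi} proved that $c_0$ is not injective, and Amir \cite{Ami} proved the same for $\ell_\infty/c_0$, so that $\id(c_0)\ge2$. On the other hand, Sobczyk's theorem \cite{Sob} implies that $\Ext^n(Y,c_0)=0$ for all $n\ge1$ and all separable $Y$. Any witness to a lower bound is therefore nonseparable, and work on the problem has involved additional axioms. For instance, $\ch$ implies that $\Ext^2(c_0(\omega_1),c_0)\neq0$ (see \cite[\S4]{LHS}). In a recent paper, Lambie-Hanson and Schrittesser \cite{LHS} approach the problem through large almost disjoint families on the remainder $\omega^*$, which they construct assuming $\mathfrak b=2^{\aleph_0}$. Their Question~4.1 asks what $\id(c_0)$ is, and whether $\zfc$ proves that $\id(c_0)=\infty$. Our main result settles this.

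\begin{mainthm}\label{thma}
The injective dimension of $c_0$ is infinite. Moreover, there is a Banach space $Y$ of density $2^{\aleph_0}$ such that $\Ext^n(Y,c_0)\neq0$ for every $n\ge1$.
\end{mainthm}

We know of no earlier proof that $\id(c_0)=\infty$, even from additional axioms. The conclusion passes to every space with a complemented copy of $c_0$, and hence to every separable space that contains $c_0$.

Cabello S\'anchez, Castillo, Kalton and Yost \cite{CCKY} studied the nonvanishing of $\Ext^1(Y,X)$ for separable $Y$, where $X$ is $C[0,\omega^\omega]$ or $C[0,1]$. The second theorem shows that, for these two spaces, nonvanishing persists in all degrees.

\begin{mainthm}\label{thmb}
There is a separable Banach space $Y$ such that $\Ext^n(Y,C[0,\omega^\omega])\neq0$ and $\Ext^n(Y,C[0,1])\neq0$ for every $n\ge1$.
\end{mainthm}

Both theorems come from an iterated failure of extremal disconnectedness, which we now define.

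\begin{defn}\label{deffork}
Let $K$ be a zero-dimensional compact Hausdorff space, and let $m<\omega$. An \emph{$m$-fork in $K$, indexed by a set $\Gamma$,} consists of clopen sets $W_\rho$ and points $k_\rho\in W_\rho$ for $\rho\in{}^{\le m}\Gamma$, and colourings $g_\rho:\Gamma\to2$ for $\rho\in{}^{<m}\Gamma$. We require that $W_\emptyset=K$ and that, for every $\rho\in{}^{<m}\Gamma$:
\begin{itemize}
\item the sets $W_{\rho\cat\alpha}$ ($\alpha\in\Gamma$) are pairwise disjoint subsets of $W_\rho$;
\item for each $i<2$, $k_\rho$ is in the closure of $\{k_{\rho\cat\alpha}\mid g_\rho(\alpha)=i\}$.
\end{itemize}
\end{defn}

\begin{mainthm}\label{thmc}
Suppose that $K$ is a zero-dimensional compact Hausdorff space that has an $m$-fork for every $m<\omega$. Then there is a Banach space $Y$, of density at most the weight of $K$, such that $\Ext^n(Y,C(K))\neq0$ for every $n\ge1$.
\end{mainthm}

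In degree one this is essentially classical: the norms of projections onto $C(K)$ grow with the number of times that such a failure can be iterated (see Amir \cite{Ami} and Ditor \cite{Dit}). The new point is that the growth occurs in every degree.

One step in the proof of Theorem~\ref{thma} resembles the work of Carvalho, Inamdar and Rinot \cite{CIR}. To obtain ladder system spaces that are not countably metacompact without extra axioms, they use Shelah's form of the weak diamond of \cite{DS}, which predicts colourings only along ladders. They apply it to a function that reads off a limiting value on each ladder, and the resulting colouring of the ladders defeats every attempt at separation. We make a similar deduction with ladders in $\omega$ and limits along ultrafilters. In this setting the principle is an elementary theorem of $\zfc$, and the deduction can be iterated to give forks of every height in $\omega^*$. Ramsey's theorem then lets us make certain chain maps almost constant, and so descend from any degree to degree one.

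\subsection{Organisation of this paper}
In Section~\ref{sec2}, we derive forks in $\omega^*$ from weak diamond on ladders. Section~\ref{sec3} is finite combinatorics. It shows that the simplex on the leaves of a tall binary tree cannot be flattened to a fixed dimension with bounded variation. In Section~\ref{sec4}, we show that the vanishing of $\Ext^n$ would produce such flattenings, and we deduce the three main theorems.

\subsection{Notation and conventions}
We write $\omega^*$ for the space of nonprincipal ultrafilters on $\omega$, so that $C(\omega^*)=\ell_\infty/c_0$. For $A\s\omega$, $A^*$ is the clopen set of all those ultrafilters that contain $A$. Once $m$ is fixed, we let $B:={}^m2$ and, for $t\in{}^{\le m}2$, $B_t:=\{x\in B\mid t\s x\}$.

For a finite set $D$ and $j\ge-1$, a \emph{$j$-simplex of $D$} is an element of $D^{j+1}$; repetitions are allowed. Let $C_j(D):=\ell_1(D^{j+1})$, with each simplex identified with its unit vector. Thus $C_{-1}(D)=\mathbb R$ is spanned by the empty simplex. If $D'\s D$, then $C_j(D')\s C_j(D)$. For $j\ge0$, the boundary map $\partial:C_j(D)\to C_{j-1}(D)$ is given by
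$$\partial(y_0,\ldots,y_j):=\sum_{i\le j}(-1)^i(y_0,\ldots,y_{i-1},y_{i+1},\ldots,y_j).$$
Its norm is at most $j+1$, and $\partial\partial=0$. We write $(y,\sigma)$ for the result of prefixing $y$ to the simplex $\sigma$, and extend this linearly in $\sigma$. Then
\begin{equation}\label{cone}
\partial(y,\sigma)=\sigma-(y,\partial\sigma).
\end{equation}
A map $e:D\to D'$ acts on simplices entrywise. The induced linear maps $e_*:C_j(D)\to C_j(D')$ are contractions that commute with $\partial$.

\section{Forks from weak diamond}\label{sec2}

The following is the analogue, for ladders in $\omega$, of the principle $\Phi(\vec L,2,2)$ of \cite[\S2]{CIR}.

\begin{defn}
For a sequence $\vec L=\langle A_\alpha\mid\alpha\in\Gamma\rangle$ of infinite subsets of $\omega$, $\Phi(\vec L)$ is the following statement. Given functions $F_\alpha:{}^{A_\alpha}2\to2$ for $\alpha\in\Gamma$, there is a $g:\Gamma\to2$ such that every $f:\omega\to2$ satisfies $F_\alpha(f\restriction A_\alpha)=g(\alpha)$ for some $\alpha\in\Gamma$.
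\end{defn}

It holds as soon as there are as many ladders as there are colourings. This is a folklore diagonalisation.

\begin{lemma}\label{phi}
If $|\Gamma|=2^{\aleph_0}$, then $\Phi(\vec L)$ holds.
\end{lemma}
\begin{proof}
List ${}^\omega2$ as $\langle f_\alpha\mid\alpha\in\Gamma\rangle$, and let $g(\alpha):=F_\alpha(f_\alpha\restriction A_\alpha)$.
\end{proof}

\begin{lemma}\label{phifork}
Suppose that $\vec L=\langle A_\alpha\mid\alpha\in\Gamma\rangle$ is almost disjoint and that $\Phi(\vec L)$ holds. Then, for every $m<\omega$, $\omega^*$ has an $m$-fork indexed by $\Gamma$.
\end{lemma}
\begin{proof}
By induction on $m$. A $0$-fork is just a point. Suppose that the assertion holds for $m$. The clopen sets $A_\alpha^*$ are pairwise disjoint and homeomorphic to $\omega^*$. So we may fix an $m$-fork in each $A_\alpha^*$, and we let $k_\alpha$ be its point of index $\emptyset$.

Since $k_\alpha$ is an ultrafilter containing $A_\alpha$, we may define $F_\alpha(h)$, for $h:A_\alpha\to2$, to be the limit of $h$ along $k_\alpha$. Let $g$ be given by $\Phi(\vec L)$, and put $H_i:=\{k_\alpha\mid g(\alpha)=i\}$.

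Suppose that $H_0$ and $H_1$ have disjoint closures. Then there is an $A\s\omega$ such that $A^*$ includes $H_0$ and misses $H_1$. The characteristic function $f$ of $A$ then satisfies $F_\alpha(f\restriction A_\alpha)=1-g(\alpha)$ for all $\alpha$, contrary to the choice of $g$.

So we may pick $k_\emptyset$ in both closures. Let $W_\emptyset:=\omega^*$ and $g_\emptyset:=g$, and place the fork chosen in $A_\alpha^*$ above the node $\langle\alpha\rangle$. The result is an $(m+1)$-fork.
\end{proof}

There is an almost disjoint family of size $2^{\aleph_0}$, so we obtain the following.

\begin{cor}\label{corfork}
For every $m<\omega$, $\omega^*$ has an $m$-fork.\qed
\end{cor}

\section{Flattenings of the binary tree}\label{sec3}

Given $s\in{}^{\le m}2$ and vectors $\langle v_t\mid t\s s\rangle$ in a normed space, define their \emph{variation} by
$$\var_s(v_t):=\|v_s\|+\sum_{l<|s|}\|v_{s\restriction l}-v_{s\restriction(l+1)}\|.$$
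Variation is subadditive, and it bounds $\|v_t\|$ for every $t\s s$.

\begin{defn}\label{defflat}
Let $n,m<\omega$ and let $M>0$. An \emph{$(n,M)$-flattening of height $m$} is a family of linear maps $\phi_t:C_j(B_t)\to C_j(B_t)$, for $t\in{}^{\le m}2$ and $-1\le j\le n$, such that:
\begin{enumerate}[(a)]
\item $\phi_t$ is the identity on $C_{-1}(B_t)$, and $\partial\phi_t=\phi_t\partial$ on $C_j(B_t)$ for $0\le j\le n$;
\item $\phi_t\partial=0$ on $C_{n+1}(B_t)$;
\item $\var_s(\phi_t\sigma)\le M$ whenever $s\in{}^{\le m}2$, $0\le j\le n$ and $\sigma$ is a $j$-simplex of $B_s$.
\end{enumerate}
\end{defn}

In other words, each $\phi_t$ is a chain map that vanishes above dimension $n$, and these maps have bounded variation along the branches. The goal of this section is the next theorem.

\begin{thm}\label{noflat}
For all $n<\omega$ and $M>0$, there is a positive integer $m$ for which there is no $(n,M)$-flattening of height $m$.
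\end{thm}

We start with $n=0$, which is the combinatorial content of the classical estimates for projections.

\begin{lemma}\label{base}
If there is a $(0,M)$-flattening of height $m$, then $m\le M$.
\end{lemma}
\begin{proof}
By Clause~(b), the vector $v_t:=\phi_t(x)$ is the same for all $x\in B_t$. By Clause~(a), its coordinates add up to $1$, so $\|v_t\|\ge1$. For $|t|<m$, the vectors $v_{t\cat0}$ and $v_{t\cat1}$ have disjoint supports, so their distance is at least $2$. Hence one of them is at distance at least $1$ from $v_t$. Following such successors from the root, we reach an $x\in B$ with $\var_x(v_t)\ge m$.
\end{proof}

The inductive step has two parts. In the first, we give up height in order to make the top-dimensional maps almost independent of $t$. Call an $(n,M)$-flattening $\psi$ of height $r\ge1$ \emph{stable} iff
$$\|\psi_s\sigma-\psi_\emptyset\sigma\|\le1/r$$
for every $s\in{}^{\le r}2$ and every $n$-simplex $\sigma$ of $B_s$.

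\begin{lemma}\label{stabilise}
For all $n<\omega$, $M>0$ and $r\ge1$, there is an $m\ge r$ such that if there is an $(n,M)$-flattening of height $m$, then there is a stable one of height $r$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of pairs $(s,\sigma)$ such that $s\in{}^{\le r}2$ is nonempty and $\sigma$ is an $n$-simplex of ${}^r2$ all of whose entries extend $s$. Put $\varepsilon:=1/(r|\Sigma|)$, and fix an integer $k>M/\varepsilon$. By Ramsey's theorem, fix an $m$ such that every colouring of $[m]^r$ by subsets of $\Sigma$ has a homogeneous set of size $(k+1)r$. Let $\phi$ be an $(n,M)$-flattening of height $m$.

To each $n$-simplex $\tau$ of ${}^m2$ we attach a measure $\mu_\tau$ on $\{0,\ldots,m-1\}$. Let $t$ be the longest common initial segment of the entries of $\tau$, and set
$$\mu_\tau(\{l\}):=\begin{cases}\|\phi_{t\restriction l}\tau-\phi_{t\restriction(l+1)}\tau\|,&\text{if }l<|t|;\\0,&\text{otherwise.}\end{cases}$$
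By Clause~(c), its total mass is at most $M$.

For $L=\{l_0<\cdots<l_{r-1}\}\in[m]^r$ and $w\in{}^m2$, define $e_{L,w}:{}^r2\to{}^m2$ as follows: $e_{L,w}(x)$ is obtained from $w$ by adding $x(i)$ modulo $2$ to the coordinate $l_i$, for each $i<r$.

\begin{claim}\label{ramseyclaim}
There are $L$ and $w$ such that $\mu_{e_{L,w}(\sigma)}([l_0,l_{|s|-1}])\le1/r$ for all $(s,\sigma)\in\Sigma$.
\end{claim}
\begin{proof}
Let $\nu_{L,\sigma}$ be the average of $\mu_{e_{L,w}(\sigma)}$ over all $w\in{}^m2$. It is a measure of mass at most $M$. Suppose that $(s,\sigma)\in\Sigma$ and $|s|=i$. The entries of $\sigma$ agree on their first $i$ coordinates, so these coordinates only translate $w$ by a fixed vector. It follows that $\nu_{L,\sigma}$ does not depend on $l_0,\ldots,l_{i-1}$.

Colour each $L\in[m]^r$ by the set
$$\{(s,\sigma)\in\Sigma\mid\nu_{L,\sigma}([l_0,l_{|s|-1}])>\varepsilon\},$$
and let $H$ be a homogeneous set of size $(k+1)r$. Suppose that some $(s,\sigma)$ belongs to the colour of $H$, and let $i:=|s|$. Keep $l_i,\ldots,l_{r-1}$ fixed as the last $r-i$ elements of $H$. Let $\{l_0,\ldots,l_{i-1}\}$ run through $k$ successive blocks among the first $kr$ elements of $H$. Then a single measure of mass at most $M$ gives mass greater than $\varepsilon$ to each of $k$ disjoint intervals. This is impossible, so the colour of $H$ is empty.

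Fix $L\in[H]^r$. The average over $w$ of
$$\sum_{(s,\sigma)\in\Sigma}\mu_{e_{L,w}(\sigma)}([l_0,l_{|s|-1}])$$
is at most $|\Sigma|\varepsilon=1/r$, so some $w$ is as required.
\end{proof}

Fix such $L$ and $w$, and write $e:=e_{L,w}$. Define $q:{}^m2\to{}^r2$ by letting $q(y)(i)$ be $y(l_i)+w(l_i)$ modulo $2$. Let $\iota(\emptyset):=w\restriction l_0$. For nonempty $s\in{}^{\le r}2$, let
$$\iota(s):=e(x)\restriction(l_{|s|-1}+1),$$
where $x\in{}^r2$ is any extension of $s$; the choice of $x$ does not matter. Then $\iota$ preserves extension, $e$ maps the leaves above $s$ to leaves above $\iota(s)$, and $q$ maps the leaves above $\iota(s)$ to leaves above $s$. So we may define
$$\psi_s:=q_*\circ\phi_{\iota(s)}\circ e_*.$$

Clauses (a) and (b) for $\psi$ are inherited from $\phi$. Clause~(c) holds because $q_*$ is a contraction and, by the triangle inequality, skipping nodes of a branch does not increase variation. Finally, for $(s,\sigma)\in\Sigma$,
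$$\|\psi_s\sigma-\psi_\emptyset\sigma\|\le\|\phi_{\iota(s)}e(\sigma)-\phi_{\iota(\emptyset)}e(\sigma)\|\le\mu_{e(\sigma)}([l_0,l_{|s|-1}])\le1/r.$$
Thus $\psi$ is stable.
\end{proof}

In the second part, we use stability to lower the dimension. What matters is that the new bound does not depend on the height.

\begin{lemma}\label{stepdown}
Suppose that $n\ge1$ and that there is a stable $(n,M)$-flattening of height $r$. Then there is an $(n-1,M')$-flattening of height $r$, where $M':=M+(n+1)(M+3)$.
\end{lemma}
\begin{proof}
Let $\psi$ be the given flattening. For each $t\in{}^{\le r}2$, pick $y_t\in B_t$, and let $P_t:C_n(B)\to C_n(B_t)$ be the coordinate projection. Define a linear map $b_t:C_{n-1}(B_t)\to C_n(B_t)$ by
$$b_t\tau:=P_t\psi_\emptyset(y_\emptyset,\tau)+P_t(\psi_t-\psi_\emptyset)(y_t,\tau).$$

Let $\sigma$ be an $n$-simplex of $B_t$. By \eqref{cone} and Clause~(b), we have $\psi_t(y_t,\partial\sigma)=\psi_t\sigma$, and $\psi_\emptyset(y,\partial\sigma)=\psi_\emptyset\sigma$ for every $y\in B$. Therefore
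\begin{equation}\label{primitive}
b_t\partial\sigma=P_t\psi_t\sigma=\psi_t\sigma.
\end{equation}

Next, let $\tau$ be an $(n-1)$-simplex of $B_s$. We estimate the variation of the two summands of $b_t\tau$. As $t$ runs through the initial segments of $s$, the $P_t$ project onto decreasing sets of coordinates of an $\ell_1$-space. Hence $\var_s(P_tv)=\|v\|$ for every $v\in C_n(B)$, and the first summand has variation at most $M$. By stability, the second summand has norm at most $1/r$ for every $t$. So its variation is at most $(2r+1)/r\le3$. Altogether,
\begin{equation}\label{varb}
\var_s(b_t\tau)\le M+3.
\end{equation}

Now let $\phi_t:=\psi_t-\partial b_t$ on $C_{n-1}(B_t)$, and $\phi_t:=\psi_t$ in lower dimensions. Clause~(a) holds since $\partial\partial=0$. By \eqref{primitive}, on $C_n(B_t)$ we have
$$\phi_t\partial=\psi_t\partial-\partial b_t\partial=\partial\psi_t-\partial\psi_t=0,$$
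which is Clause~(b). Clause~(c) follows from \eqref{varb}, since $\partial$ has norm at most $n+1$ on $C_n(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noflat}]
By induction on $n$, for all $M$ simultaneously. The case $n=0$ is Lemma~\ref{base}. Given $n\ge1$ and $M$, let $M'$ be as in Lemma~\ref{stepdown}. Choose $r\ge1$ for which there is no $(n-1,M')$-flattening of height $r$. Then there is no stable $(n,M)$-flattening of height $r$, so the integer $m$ provided by Lemma~\ref{stabilise} is as required.
\end{proof}

\section{Forks and Banach spaces}\label{sec4}

Let $K$ be a zero-dimensional compact Hausdorff space. Fix spaces $X_j\s I^j$ for $X:=C(K)$, as in the introduction, and put $I^{-1}:=C(K)$. Let $d:I^{-1}\to I^0$ be the inclusion. For $j\ge1$, let $d:I^{j-1}\to I^j$ be the quotient map onto $X_j$, followed by the inclusion. Then $\|d\|\le1$ and $dd=0$.

\subsection{From a fork to a flattening}
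In this subsection we fix an $m$-fork in $K$, with the notation of Definition~\ref{deffork}. The \emph{type} of $\rho\in{}^{\le m}\Gamma$ is the binary sequence
$$\pi(\rho):=\langle g_{\rho\restriction l}(\rho(l))\mid l<|\rho|\rangle.$$
For $|\rho|<m$ and $i<2$, fix an ultrafilter $\mathcal U_{\rho,i}$ on $g_\rho^{-1}\{i\}$ along which $k_{\rho\cat\alpha}$ converges to $k_\rho$.

We shall use the clopen sets of the fork to map a complex into the spaces $I^j$, and the points of the fork to map simplices into their duals. Pairing the two will give a flattening.

For $p\in K$, the nodes $\rho$ with $p\in W_\rho$ form a nonempty finite chain. Let $\rho(p)$ be the longest one, and put $B(p):=B_{\pi(\rho(p))}$. Note that
\begin{equation}\label{usc}
p\in W_\rho\implies B(p)\s B_{\pi(\rho)}.
\end{equation}
For $j\ge-1$, let
$$K_j:=\{(p,\sigma)\mid p\in K,\ \sigma\text{ is a $j$-simplex of }B(p)\}.$$
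Let $E^j$ consist of the restrictions to $K_j$ of the locally constant real functions on $K\times B^{j+1}$, with the supremum norm over $K_j$. We identify $E^{-1}$ with the subspace of $C(K)$ of locally constant functions. For $j\ge0$, define $\delta:E^{j-1}\to E^j$ by
$$(\delta f)(p,\sigma):=f(p,\partial\sigma),$$
where $f(p,\cdot)$ is extended linearly. Then $\delta\delta=0$, $\delta$ has norm at most $j+1$ on $E^{j-1}$, and $\delta$ is injective on $E^{-1}$. This is a \v Cech complex of a finite closed cover of $K$, and the next two lemmas are the usual exactness and comparison arguments, with attention to norms.

\begin{lemma}\label{exact}
If $j\ge0$, $f\in E^j$ and $\delta f=0$, then $f=\delta h$ for some $h\in E^{j-1}$ with $\|h\|\le\|f\|$.
\end{lemma}
\begin{proof}
Let $p\in K$. By \eqref{usc} and local constancy, $p$ has a clopen neighbourhood $O_p$ such that, for all $p'\in O_p$, we have $B(p')\s B(p)$, and $f(p',\sigma)=f(p,\sigma)$ for every $j$-simplex $\sigma$ of $B(p')$. Pick $y\in B(p)$. For a $(j-1)$-simplex $\tau$ of $B$, let $h_p(\tau):=f(p,(y,\tau))$ if $\tau$ is a simplex of $B(p)$, and let $h_p(\tau):=0$ otherwise. Then $|h_p(\tau)|\le\|f\|$. By \eqref{cone} and $\delta f=0$, we have $h_p(\partial\sigma)=f(p,\sigma)$ for every $j$-simplex $\sigma$ of $B(p)$.

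Partition $K$ into finitely many clopen sets, each included in some $O_p$. Over each of them, let $h(p',\tau):=h_p(\tau)$ for one such $p$.
\end{proof}

\begin{lemma}\label{compare}
There are linear contractions $U^j:E^j\to I^j$, for $j\ge-1$, such that $U^{-1}$ is the inclusion and $U^j\delta=dU^{j-1}$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Given $U^{-1},\ldots,U^{j-1}$, define $U^j$ on $\delta[E^{j-1}]$ by $U^j\delta h:=dU^{j-1}h$. To see that this is well-defined, suppose that $\delta h=0$. If $j=0$, then $h=0$. Otherwise $h=\delta h'$ by Lemma~\ref{exact}, and $dU^{j-1}h=ddU^{j-2}h'=0$. By the same lemma, every element of $\delta[E^{j-1}]$ has a preimage of no greater norm, so the map is a contraction. Extend it to $E^j$ by applying the Hahn--Banach theorem in each coordinate of $I^j$.
\end{proof}

We now turn to the points of the fork.

\begin{lemma}\label{functionals}
There are linear maps $a_\rho:C_j(B_{\pi(\rho)})\to(I^j)^*$, for $\rho\in{}^{\le m}\Gamma$ and $j\ge-1$, such that for every $j$-simplex $\sigma$ of $B_{\pi(\rho)}$:
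\begin{enumerate}[(i)]
\item if $j=-1$, then $a_\rho(\sigma)$ is evaluation at $k_\rho$;
\item if $j\ge0$, then $a_\rho(\sigma)\circ d=a_\rho(\partial\sigma)$;
\item $\|a_\rho(\sigma)\|\le(j+1)!$;
\item if $|\rho|<m$, $i<2$ and $\sigma$ is a simplex of $B_{\pi(\rho)\cat i}$, then $a_\rho(\sigma)$ is the weak$^*$ limit of $a_{\rho\cat\alpha}(\sigma)$ along $\mathcal U_{\rho,i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By recursion on $j$. For $j=-1$, use (i). Then (iv) holds for both values of $i$, since both ultrafilters give the limit $k_\rho$. For $j\ge0$, we proceed by downward recursion on $|\rho|$. Let $\sigma$ be a $j$-simplex of $B_{\pi(\rho)}$.

$\br$ Suppose that $|\rho|<m$ and that $\sigma$ is a simplex of $B_{\pi(\rho)\cat i}$ for some $i<2$. As $\sigma$ is nonempty, $i$ is unique. Define $a_\rho(\sigma)$ by (iv). Then (iii) passes to the limit. So does (ii), because all faces of $\sigma$ are simplices of $B_{\pi(\rho)\cat i}$ and satisfy (iv).

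$\br$ Otherwise, consider the functional $a_\rho(\partial\sigma)$ on $I^{j-1}$, which has norm at most $(j+1)!$. If $j=0$, it is a functional on $X_0$. If $j\ge1$, then $a_\rho(\partial\sigma)\circ d=a_\rho(\partial\partial\sigma)=0$. So it vanishes on $X_{j-1}$, and induces a functional on $X_j$ of the same norm. In either case, let $a_\rho(\sigma)$ be a norm-preserving extension from $X_j$ to $I^j$.
\end{proof}

For $n\ge1$, put $Z^n:=\delta[E^{n-1}]$. By Lemma~\ref{compare}, $U^n$ maps $Z^n$ into $X_n$. The next lemma shows what a lifting of this map would entail.

\begin{lemma}\label{transfer}
Suppose that $n\ge1$ and that $S:Z^n\to I^{n-1}$ is an operator with $dS=U^n\restriction Z^n$. Then there is an $(n-1,M)$-flattening of height $m$, where $M:=n!\,(1+(n+1)\|S\|)$.
\end{lemma}
\begin{proof}
Let $V^{n-1}:=U^{n-1}-S\delta$, and let $V^j:=U^j$ for $-1\le j<n-1$. All of these operators have norm at most $1+(n+1)\|S\|$, and
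\begin{equation}\label{chainV}
V^j\delta=dV^{j-1}\quad(0\le j\le n-1),\qquad dV^{n-1}=0.
\end{equation}

For a clopen $W\s K$ and $f\in\ell_\infty(B^{j+1})$, write $1_W\otimes f$ for the element $(p,\tau)\mapsto1_W(p)f(\tau)$ of $E^j$. For $-1\le j\le n-1$ and $\sigma\in C_j(B_{\pi(\rho)})$, define $v_\rho(\sigma,W)\in C_j(B)$ by duality:
$$\langle v_\rho(\sigma,W),f\rangle:=\langle a_\rho(\sigma),V^j(1_W\otimes f)\rangle\qquad(f\in\ell_\infty(B^{j+1})).$$
This is linear in $\sigma$ and finitely additive in $W$.

\begin{claim}\label{vclaim}
Let $\sigma$ be a $j$-simplex of $B_{\pi(\rho)}$, where $0\le j\le n-1$.
\begin{enumerate}[(1)]
\item $v_\rho(\sigma,W_\rho)\in C_j(B_{\pi(\rho)})$, and $v_\rho(\emptyset,W_\rho)=1$.
\item $\partial v_\rho(\sigma,W)=v_\rho(\partial\sigma,W)$.
\item $v_\rho(\partial\tau,W)=0$ for every $n$-simplex $\tau$ of $B_{\pi(\rho)}$.
\item If $O_0,\ldots,O_l$ are pairwise disjoint clopen sets, then $\sum_{i\le l}\|v_\rho(\sigma,O_i)\|\le M$.
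\end{enumerate}
\end{claim}
\begin{proof}
(1) If $f$ vanishes on the $j$-simplices of $B_{\pi(\rho)}$, then $1_{W_\rho}\otimes f=0$ in $E^j$, by \eqref{usc}. The second assertion holds because $k_\rho\in W_\rho$.

(2) For $f\in\ell_\infty(B^j)$, we have $1_W\otimes(f\circ\partial)=\delta(1_W\otimes f)$. So, by \eqref{chainV} and Lemma~\ref{functionals}(ii),
\begin{align*}
\langle\partial v_\rho(\sigma,W),f\rangle&=\langle a_\rho(\sigma),dV^{j-1}(1_W\otimes f)\rangle\\
&=\langle a_\rho(\partial\sigma),V^{j-1}(1_W\otimes f)\rangle=\langle v_\rho(\partial\sigma,W),f\rangle.
\end{align*}

(3) We have $a_\rho(\partial\tau)\circ V^{n-1}=a_\rho(\tau)\circ dV^{n-1}=0$.

(4) Choose $f_i$ of norm $1$ that norms $v_\rho(\sigma,O_i)$. The sum in question is the value of $a_\rho(\sigma)\circ V^j$ at $\sum_{i\le l}1_{O_i}\otimes f_i$, and this vector has norm at most $1$. Now use Lemma~\ref{functionals}(iii).
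\end{proof}

For each $t\in{}^{\le m}2$, we define an ultrafilter limit $\lim_t$ over the nodes of type $t$. It applies to bounded functions $h$ with values in a finite-dimensional space. Let $\lim_\emptyset h(\rho):=h(\emptyset)$, and
$$\lim\nolimits_{t\cat i}h(\rho):=\lim\nolimits_t\Bigl(\lim_{\alpha\to\mathcal U_{\rho,i}}h(\rho\cat\alpha)\Bigr).$$
For $-1\le j\le n-1$ and $\sigma\in C_j(B_t)$, let
$$\phi_t\sigma:=\lim\nolimits_t v_\rho(\sigma,W_\rho).$$
By parts (1)--(3) of the claim, $\phi_t$ maps $C_j(B_t)$ to itself and satisfies Clauses (a) and (b) of Definition~\ref{defflat}, with $n-1$ in place of $n$.

It remains to verify Clause~(c). Let $\sigma$ be a $j$-simplex of $B_s$, where $0\le j\le n-1$. By Lemma~\ref{functionals}(iv), whenever $\pi(\rho)\cat i\s s$ and $W$ is clopen,
$$v_\rho(\sigma,W)=\lim_{\alpha\to\mathcal U_{\rho,i}}v_{\rho\cat\alpha}(\sigma,W).$$
Applying this $|s|-l$ times gives, for every $l\le|s|$,
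$$\phi_{s\restriction l}\sigma=\lim\nolimits_s v_\rho(\sigma,W_{\rho\restriction l}).$$
Consequently,
$$\var_s(\phi_t\sigma)=\lim\nolimits_s\Bigl(\|v_\rho(\sigma,W_\rho)\|+\sum_{l<|s|}\|v_\rho(\sigma,W_{\rho\restriction l}\setminus W_{\rho\restriction(l+1)})\|\Bigr).$$
For each $\rho$, the clopen sets on the right are pairwise disjoint. So the variation is at most $M$, by part (4) of the claim.
\end{proof}

\subsection{The main theorems}
We use the fact that $\Ext^n$ is additive in each variable. In particular, if $\Ext^n(Y,X)\neq0$, then this remains true when $Y$ or $X$ is replaced by a space in which it is complemented.

\begin{proof}[Proof of Theorem~\ref{thmc}]
Let $n\ge1$. For each $m$, fix an $m$-fork in $K$, and let $Z_m$ and $T_m:Z_m\to X_n$ be the corresponding space $Z^n$ and contraction $U^n\restriction Z^n$. The space $K$ is infinite, so the number of its clopen subsets equals its weight. Hence the density of $Z_m$ is at most the weight of $K$. Let $Y_n$ be the $\ell_1$-sum of the completions of the spaces $Z_m$. The maps $T_m$ combine into a contraction $T:Y_n\to X_n$.

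Suppose that $T$ lifts to an operator $S:Y_n\to I^{n-1}$, and put $M:=n!\,(1+(n+1)\|S\|)$. Applying Lemma~\ref{transfer} to $S\restriction Z_m$, we obtain an $(n-1,M)$-flattening of height $m$ for every $m$. This contradicts Theorem~\ref{noflat}. So $\Ext^n(Y_n,C(K))\neq0$, and we may take $Y$ to be the $\ell_1$-sum of the spaces $Y_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
By Corollary~\ref{corfork} and Theorem~\ref{thmc}, there is a space $Y'$ of density at most $2^{\aleph_0}$ such that $\Ext^n(Y',\ell_\infty/c_0)\neq0$ for all $n\ge1$. Starting the resolution of $c_0$ with $I^0:=\ell_\infty$ shows that
$$\Ext^{n+1}(Y',c_0)=\Ext^n(Y',\ell_\infty/c_0)\neq0\qquad(n\ge1).$$
Thus $\id(c_0)=\infty$. Since $c_0$ is not complemented in $\ell_\infty$ \cite{Phi}, we also have $\Ext^1(\ell_\infty/c_0,c_0)\neq0$. So $Y:=Y'\oplus\ell_\infty/c_0$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
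By induction on $m$, the ordinal interval $J_m:=[1,\omega^m]$ has an $m$-fork indexed by $\omega$ with $k_\emptyset=\omega^m$. Indeed, the intervals $(\omega^m\cdot\alpha,\omega^m\cdot(\alpha+1)]$, for $\alpha<\omega$, are pairwise disjoint clopen copies of $J_m$ in $J_{m+1}$. Their top points converge to $\omega^{m+1}$, so we may colour them by the parity of $\alpha$.

Each $J_m$ is clopen in $[0,\omega^\omega]$. After enlarging $W_\emptyset$, we get an $m$-fork in $[0,\omega^\omega]$ for every $m$. Theorem~\ref{thmc} now gives the assertion about $C[0,\omega^\omega]$. Finally, $[0,\omega^\omega]$ embeds into $[0,1]$, and extension by linear interpolation shows that $C[0,\omega^\omega]$ is complemented in $C[0,1]$.
\end{proof}

\begin{remark}
The space $Y$ of Theorem~\ref{thma} cannot be separable, so under $\ch$ its density is optimal. The proof does not decide whether $Y$ can be of the form $c_0(\Gamma)$. In particular, it leaves open Question~4.2 of \cite{LHS}, on the consistency of $\Ext^2(c_0(\omega_1),c_0)=0$.
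\end{remark}

\end{document}
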